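\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the Limitations of Private Prediction Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We revisit the theorem of Cummings, Pennock, and Wortman Vaughan that a
  noisy cost-function market maker cannot have both bounded loss and
  $(\eps(t),\delta)$-differential privacy with $e^{\eps(t)}=O(t)$ and
  $\delta<1$. We prove it in two short steps. First, privacy forces the
  noise to make large jumps. Second, a trader who waits while the market
  state is inside a fixed interval, and otherwise trades one fixed lot,
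  earns a constant amount per jump on every realization of the noise. The
  proof needs no derivatives, Bregman divergences, or conditional
  probability estimates, and it gives an explicit bound on the loss at every
  horizon. Like the original proof, it takes privacy to hold for traders who
  react to published states. We also show that privacy on streams fixed in
  advance is enough if $\delta=0$ or if the noise ignores the trades, and we
  leave the remaining fixed-stream case open.
\end{abstract}

\section{Introduction}

A prediction market turns trades into a public forecast. In a
\emph{cost-function market}~\citep{H03,CP07,ACV13}, an automated market maker
prices each trade according to the total of the earlier ones, and its loss
is bounded however long the market runs. The same design exposes the
participants, since every trade can be read off from the movement of the
price. A natural remedy is to add enough noise to the market state to
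guarantee \emph{differential privacy}~\citep{DMNS06}.

The main result of \citet[Theorem~4]{CPV16} is that this remedy is
incompatible with bounded loss, even if the privacy factor $e^{\eps(t)}$ may
grow linearly in the number of rounds $t$. Their proof follows a trader who
keeps pushing the state toward a target. Two lemmas on Bregman divergences
bound this trader's profit. The trader is then compared with a second one,
who aims at a different target for one round, conditionally on the state
being near the first target. A further argument removes the conditioning for
all but finitely many rounds and reaches a contradiction.

We give a simpler proof by studying the \emph{increments of the noise}
instead of the location of the state. This splits the argument into two
independent facts. The first concerns only privacy: unless the noise jumps by
at least the maximum trade size, the direction in which the state moves
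reveals whether a maximal trade was a purchase or a sale. The second concerns
only convexity, and involves no probability: a trader who is idle inside a
narrow band profits from every such jump. The theorem follows by taking an
expectation. Since our trader uses a single lot size, the proof also shows
that fractional shares are not the source of the impossibility, a question
raised by \citet{CPV16}.

The closest work is of course that of \citet{CPV16}, and we know of no other
proof of their theorem. From them we take the idea of a single trader who
bets against the noise, the valuation of shares at a fixed probability, and
the series $\sum_t (1+e^{\eps(t)})^{-1}$. Our first step is an instance of
the standard testing bound for differential privacy~\citep{KOV15}, and our
trader is in the spirit of the buy-low, sell-high strategy behind Doob's
upcrossing inequality. On the positive side, \citet{WFA15} build private
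markets for a known number of trades from the counters of \citet{DNPR10} and
\citet{CSS11}, and \citet{FW18} obtain privacy with bounded loss by leaving
the model, using transaction fees and a market that grows in stages. Privacy
for adaptively chosen streams was formalized by \citet{JRSS23}; its relation
to privacy for fixed streams is studied by \citet{DMRST22} and \citet{BGW26}.

\section{Tools from Streaming Privacy}
\label{sec:privacy}

Fix a maximum trade size $k>0$. We view a market maker as a randomized
streaming algorithm. It first publishes a state $q'_1\in\R$. In each round
$t=1,2,\ldots$ it receives a trade $x_t\in[-k,k]$ and publishes a new state
$q'_{t+1}$. A \emph{trader strategy} $\s$ chooses each $x_t$, possibly at
random, from $x_1,\ldots,x_{t-1}$ and $q'_1,\ldots,q'_t$. We write
$\Pr_{\s,t,x}$ for the law of $(q'_1,\ldots,q'_{t+1})$ when $\s$ is followed
before round $t$ and the trade in round $t$ is $x$.

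\begin{mydef}[Differential privacy for trades]
\label{def:dp}
  A market maker is \emph{$(\eps(t),\delta)$-differentially private} if for
  every strategy $\s$, round $t$, pair of trades $x,x'\in[-k,k]$, and
  measurable $S\subseteq\R^{t+1}$,
  \[
    \Pr\nolimits_{\s,t,x}(S)\le e^{\eps(t)}\Pr\nolimits_{\s,t,x'}(S)+\delta .
  \]
\end{mydef}

This asks only that the most recent trade be hidden, so it is implied by the
usual adaptive definition~\citep{JRSS23}. The earlier trades may react to
published states. \citet{CPV16} word their definition in terms of neighboring
streams, but their proof applies it to two reactive strategies that differ in
one round, and we use it in the same sense. Section~\ref{sec:fixed} treats
the weaker requirement in which the streams are fixed in advance.

\section{Limits of Privacy with Noisy Market Makers}

\subsection{The market maker and its loss}

We recall the model of \citet{CPV16}. There is one security, which pays
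$\omega\in\{0,1\}$ per share. Trades are priced by a \emph{standard cost
function} $C:\R\to\R$. The only properties of such a function that we need
are that it is convex and that its prices lie in $[0,1]$, meaning
$0\le C(r)-C(q)\le r-q$ whenever $q\le r$.

A \emph{noisy cost-function market maker} publishes
$q'_t=x_1+\cdots+x_{t-1}+\eta_t$, where $\eta_t$ is random noise, and charges
$C(q'_t+x_t)-C(q'_t)$ for the trade $x_t$. The noise is
\emph{trade-independent} if the distribution of $\eta_{t+1}$ given the past
depends only on $t$, $x_1,\ldots,x_{t-1}$, and $\eta_1,\ldots,\eta_t$, and
not on the current trade $x_t$. We write $J_t=\eta_{t+1}-\eta_t$ for the
\emph{jump} of the noise in round $t$, so that
\begin{equation}
  q'_{t+1}=q'_t+x_t+J_t .
  \label{eqn:step}
\end{equation}
If the outcome is $\omega$, the market maker's loss on the first $T$ rounds
is
\[
  L_T(\omega)=\sum_{t=1}^T\bigl(\omega x_t-C(q'_t+x_t)+C(q'_t)\bigr).
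\]
Each summand lies in $[-k,k]$, so the expected loss is well defined.

\begin{mydef}[Bounded loss]
  The market maker has \emph{bounded loss} if there is a finite $B$ with
  $\E[L_T(\omega)]\le B$ for every strategy, every $T$, and both outcomes
  $\omega$.
\end{mydef}

\subsection{Privacy forces unbounded loss}

The last sentence of the following theorem is the result of \citet{CPV16}.

\begin{theorem}
\label{thm:main}
  Consider a noisy cost-function market maker with maximum trade size $k>0$,
  trade-independent noise, and a standard cost function $C$ that is not
  affine. There are a strategy and a constant $\chi>0$, both depending only
  on $C$ and $k$, such that if the market maker is
  $(\eps(t),\delta)$-differentially private, then for all $T\ge1$,
  \[
    \max_{\omega\in\{0,1\}}\E[L_{T+1}(\omega)]
    \;\ge\;\frac{\chi}{2}\sum_{t=1}^T\frac{1-\delta}{1+e^{\eps(t)}} .
  \]
  In particular, a market maker with bounded loss cannot be
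  $(\eps(t),\delta)$-differentially private with $e^{\eps(t)}=O(t)$ for any
  constant $\delta\in[0,1)$.
\end{theorem}

Call a jump \emph{large} if $|J_t|\ge k$. We show that privacy makes large
jumps frequent, and that each one costs the market maker money.

\begin{lemma}
\label{lem:jump}
  If the noise is trade-independent and the market maker is
  $(\eps(t),\delta)$-differentially private, then under any strategy and in
  every round $t$,
  \[
    \Pr(|J_t|\ge k)\ge\frac{1-\delta}{1+e^{\eps(t)}} .
  \]
\end{lemma}

\begin{proof}
  Let $u=\Pr(|J_t|\ge k)$. By trade-independence, replacing the trade in
  round $t$ does not change the law of $J_t$. By~\eqref{eqn:step}, the event
  $q'_{t+1}>q'_t$ has probability $\Pr(J_t>-k)$ if that trade is $k$, and
  $\Pr(J_t>k)$ if it is $-k$. Privacy therefore gives
  \[
    1-u\;\le\;\Pr(J_t>-k)\;\le\;e^{\eps(t)}\Pr(J_t>k)+\delta
    \;\le\;e^{\eps(t)}u+\delta . \qedhere
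  \]
\end{proof}

To describe the trader, let $h=k/2$ and choose $a\in\R$ such that
\[
  \chi:=\frac{C(a-h)+C(a+h)}{2}-C(a)>0 .
\]
Such an $a$ exists, since otherwise the convex function $C$ would be affine
on every interval $[a-h,a+h]$, and hence on $\R$. Let
$p=(C(a+h)-C(a-h))/k\in[0,1]$.

\begin{mydef}[Band strategy]
  In round $t$, the \emph{band strategy} buys $h$ shares if $q'_t\le a-h$,
  sells $h$ shares if $q'_t\ge a+h$, and otherwise passes $(x_t=0)$.
\end{mydef}

\begin{lemma}
\label{lem:band}
  Under the band strategy, for every realization of the noise,
  \[
    pL_{T+1}(1)+(1-p)L_{T+1}(0)\;\ge\;\frac{\chi}{2}\,
    \#\{t\le T:|J_t|\ge k\}.
  \]
\end{lemma}

\begin{proof}
  The left side is the trader's profit when shares are valued at $p$. By
  convexity, $C(q+h)-C(q)$ is nondecreasing in $q$. So each purchase costs at
  most $C(a)-C(a-h)=ph-\chi$, and each sale brings in at least
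  $C(a+h)-C(a)=ph+\chi$. Every nonzero trade thus earns at least $\chi$.

  If the trader passes in both rounds $t$ and $t+1$, then $q'_t$ and
  $q'_{t+1}=q'_t+J_t$ both lie in $(a-h,a+h)$, so $|J_t|<k$. Hence a large
  jump in round $t$ forces a nonzero trade in round $t$ or $t+1$, and there
  are at least half as many nonzero trades as large jumps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take expectations in Lemma~\ref{lem:band} and apply Lemma~\ref{lem:jump}.
  Since $p\in[0,1]$, the left side is at most
  $\max_\omega\E[L_{T+1}(\omega)]$. If $e^{\eps(t)}=O(t)$ and $\delta<1$,
  the resulting sum diverges with the harmonic series.
\end{proof}

\subsection{Privacy on fixed streams}
\label{sec:fixed}

The proof of the main theorem is now complete. This subsection is a
supplement on a weaker notion of privacy. Say that a market maker is private
\emph{on fixed streams} if Definition~\ref{def:dp} is required only for
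strategies $\s$ that play a sequence of trades chosen in advance. The
argument of \citet{CPV16} does not apply under this requirement, even when
$\delta=0$: Appendix~\ref{app:example} gives a market maker that satisfies
it and violates their key inequality. Our argument applies in two cases. The
proof is in Appendix~\ref{app:fixed}.

\begin{theorem}
\label{thm:fixed}
  Theorem~\ref{thm:main} still holds if privacy is assumed only on fixed
  streams, provided that either
  \textup{(i)} $\delta=0$, or
  \textup{(ii)} the law of the noise sequence does not depend on the trades.
\end{theorem}

Case (ii) includes the noise used by \citet{DNPR10}, \citet{CSS11}, and
\citet{WFA15}. One combination is covered neither by our proof nor by the
original one: privacy on fixed streams only, with $\delta>0$ and noise that
depends on earlier trades. We do not know whether the conclusion holds there.

\section{Discussion}

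We derived the conflict between privacy and bounded loss from a bound on how
often the noise must jump and a deterministic bound on the cost of a jump.
The loss after $T$ rounds is $\Omega(\log T)$ when $e^{\eps(t)}=O(t)$, and
$\Omega(T)$ when $\eps$ is constant.

\citet{CPV16} suggest that a minimum unit of purchase might avoid their
lower bound, since their trader makes arbitrarily small trades. Our proof
uses only the trades $0$, $\pm h$, and $\pm 2h$. Taking $h$ to be the unit,
it applies to any market in which a trader may pass, or buy or sell one or
two units. It does rely on a pass being a free action that counts as a round,
so it is consistent with the mechanism of \citet{FW18}, which charges every
arriving participant.

\begin{thebibliography}{14}

\bibitem[Abernethy et~al.(2013)]{ACV13}
Jacob Abernethy, Yiling Chen, and Jennifer Wortman Vaughan.
\newblock Efficient market making via convex optimization, and a connection
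  to online learning.
\newblock \emph{ACM Transactions on Economics and Computation}, 1(2), 2013.

\bibitem[Bun et~al.(2026)]{BGW26}
Mark Bun, Marco Gaboardi, and Connor Wagaman.
\newblock Separating oblivious and adaptive differential privacy under
  continual observation.
\newblock arXiv:2603.11029, 2026.

\bibitem[Chan et~al.(2011)]{CSS11}
T.-H. Hubert Chan, Elaine Shi, and Dawn Song.
\newblock Private and continual release of statistics.
\newblock \emph{ACM Transactions on Information and System Security},
  14(3):26, 2011.

\bibitem[Chen and Pennock(2007)]{CP07}
Yiling Chen and David M. Pennock.
\newblock A utility framework for bounded-loss market makers.
\newblock In \emph{Conference on Uncertainty in Artificial Intelligence},
  2007.

\bibitem[Cummings et~al.(2016)]{CPV16}
Rachel Cummings, David M. Pennock, and Jennifer Wortman Vaughan.
\newblock The possibilities and limitations of private prediction markets.
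\newblock In \emph{ACM Conference on Economics and Computation}, pages
  143--160, 2016. Numbering follows arXiv:1602.07362.

\bibitem[Denisov et~al.(2022)]{DMRST22}
Sergey Denisov, H. Brendan McMahan, Keith Rush, Adam Smith, and Abhradeep
  Thakurta.
\newblock Improved differential privacy for SGD via optimal private linear
  operators on adaptive streams.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2022.

\bibitem[Dwork et~al.(2006)]{DMNS06}
Cynthia Dwork, Frank McSherry, Kobbi Nissim, and Adam Smith.
\newblock Calibrating noise to sensitivity in private data analysis.
\newblock In \emph{Theory of Cryptography Conference}, 2006.

\bibitem[Dwork et~al.(2010)]{DNPR10}
Cynthia Dwork, Moni Naor, Toniann Pitassi, and Guy N. Rothblum.
\newblock Differential privacy under continual observation.
\newblock In \emph{ACM Symposium on Theory of Computing}, 2010.

\bibitem[Frongillo and Waggoner(2018)]{FW18}
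Rafael Frongillo and Bo Waggoner.
\newblock Bounded-loss private prediction markets.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2018.

\bibitem[Hanson(2003)]{H03}
Robin Hanson.
\newblock Combinatorial information market design.
\newblock \emph{Information Systems Frontiers}, 5(1), 2003.

\bibitem[Jain et~al.(2023)]{JRSS23}
Palak Jain, Sofya Raskhodnikova, Satchit Sivakumar, and Adam Smith.
\newblock The price of differential privacy under continual observation.
\newblock In \emph{International Conference on Machine Learning}, 2023.

\bibitem[Kairouz et~al.(2015)]{KOV15}
Peter Kairouz, Sewoong Oh, and Pramod Viswanath.
\newblock The composition theorem for differential privacy.
\newblock In \emph{International Conference on Machine Learning}, 2015.

\bibitem[Waggoner et~al.(2015)]{WFA15}
Bo Waggoner, Rafael Frongillo, and Jacob Abernethy.
\newblock A market framework for eliciting private data.
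\newblock In \emph{Advances in Neural Information Processing Systems}, 2015.

\end{thebibliography}

\appendix
\section*{APPENDIX}
\setcounter{section}{1}

\subsection{Omitted Proof from Section~\ref{sec:fixed}}
\label{app:fixed}

Case (i) is an instance of the transfer of pure privacy from fixed to
adaptive streams observed by \citet[Proposition~2.1]{DMRST22}. Our trader has
only three actions, so the transfer is a finite sum, which we write out.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Lemma~\ref{lem:band} does not use privacy, so it suffices to prove the
  bound of Lemma~\ref{lem:jump} for the band strategy $\s$.

  In case (ii), $J_t$ has the same law under $\s$ as under the all-zero
  stream, and the proof of Lemma~\ref{lem:jump} for the all-zero stream
  compares only fixed streams.

  In case (i), for each $y\in\{-h,0,h\}^{t-1}$ let $A_y$ be the set of state
  sequences on which the band strategy responds to $q'_1,\ldots,q'_{t-1}$
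  with $y_1,\ldots,y_{t-1}$. These sets partition $\R^{t+1}$. Run the market
  maker against $\s$ and against the fixed stream $y$, with the same internal
  randomness and the same trade $x$ in round $t$. By induction on the round,
  one run has its states in $A_y$ exactly when the other does, and then the
  runs coincide. Hence for every measurable $S$ and all $x,x'\in[-k,k]$,
  \[
    \Pr\nolimits_{\s,t,x}(S)
    =\sum_y\Pr\nolimits_{y,t,x}(S\cap A_y)
    \le e^{\eps(t)}\sum_y\Pr\nolimits_{y,t,x'}(S\cap A_y)
    =e^{\eps(t)}\Pr\nolimits_{\s,t,x'}(S).
  \]
  This is the only use of privacy in Lemma~\ref{lem:jump}.
\end{proof}

\subsection{Omitted Example from Section~\ref{sec:fixed}}
\label{app:example}

The trader of \citet{CPV16} moves the state as close to a target $q^*$ as
the limit $k$ allows. With $R=(q^*-k/4,\,q^*+k/4)$, their Equation~(1) states
that under this trader
\begin{equation}
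  \Pr(q'_{t+1}\notin R\mid q'_t\in R)\ge\frac{1-\delta}{1+e^{\eps(t)}} .
  \label{eqn:theirs}
\end{equation}
We show that this does not follow from privacy on fixed streams. The example
uses a trigger that only a reactive input can hit, a device taken from
\citet{DMRST22} as described by \citet{BGW26}.

Fix a constant $\eps>0$, and let $\tau$ be the first round in which
$q'_\tau+x_\tau=q^*$. Draw $\eta_1$ and the jumps $J_t$ for $t\le\tau$
independently from the Laplace distribution of scale $2k/\eps$, and set
$J_t=0$ for $t>\tau$. Whether $t>\tau$ is determined before round $t$, so the
noise is trade-independent. On a fixed stream, $\tau=\infty$ almost surely
because the Laplace distribution has a density. The output then amounts to
$\eta_1$ and the numbers $x_t+J_t$, so the market maker is
$(\eps,0)$-differentially private on fixed streams.

Now let the target trader play. If $q'_t\in R$ then $\tau\le t$, and if
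moreover $\tau<t$ then $q'_{t+1}=q^*$. Therefore
$\Pr(q'_t\in R,\ q'_{t+1}\notin R)\le\Pr(\tau=t)$, which tends to $0$. On the
other hand, if $q'_1,q'_2\in R$ then the state stays in $R$ forever, so
$\Pr(q'_t\in R)\ge\Pr(q'_1,q'_2\in R)>0$ for all $t$. The left side
of~\eqref{eqn:theirs} thus tends to $0$, while the right side is a positive
constant.

\end{document}
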